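\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\op}[1]{\|#1\|_{2\to2}}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Hanson-Wright Inequalities for Random Tensors of Any Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X=X^{(1)}\otimes\dots\otimes X^{(d)}$ be a Kronecker product of independent random vectors with independent, standardized, subgaussian entries. We determine the worst-case tail of $|\|AX\|_2-\|A\|_F|$ as a function of the order $d$, the dimensions, the stable rank of $A$ and the size of the deviation. The upper and lower bounds hold for all values of these parameters, and they match up to constants in the exponent that depend on none of them. This improves inequalities of Vershynin and of Bamberger, Krahmer and Ward. We also find the optimal moment bound for $X^TBX-\tr B$ in terms of the Frobenius and spectral norms of an arbitrary matrix $B$, again with constants independent of $d$.
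\end{abstract}

\section{Introduction}

\subsection{Background and studied objects}

Two norms of a matrix suffice to control the fluctuations of its quadratic form in a subgaussian vector. This is the Hanson-Wright inequality \cite{HW}, which we recall in its moment form.

\begin{thm}[{\cite[Theorem 1.1]{RV}}]\label{thm:HW}
Let $x\in\R^n$ have independent entries of mean $0$, variance $1$ and subgaussian norm at most $L$. Then, with $K=CL^2$,
\begin{equation}\label{eq:HW}
\|x^THx-\tr H\|_{L_p}\le K\big(\sqrt p\,\|H\|_F+p\,\op H\big)\qquad\text{for all }H\in\R^{n\times n},\ p\ge2 .
\end{equation}
\end{thm}

As a consequence, $\|Ax\|_2-\|A\|_F$ has subgaussian tails on the scale $\op A$. This paper concerns the corresponding questions for the random tensor
\[
X=X^{(1)}\otimes\dots\otimes X^{(d)}
\]
with independent factors. The quantities $\|AX\|_2$ and $X^TBX$ arise in tensor sketching and in trace estimation \cite{BM,MA}. We ask for the best inequality for them that uses only the Frobenius and the spectral norm of the matrix. The order $d$ is treated as a parameter, so no constant may depend on it.

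\subsection{Previous work}

Suppose that all factors are subgaussian vectors in $\R^n$, as in Theorem \ref{thm:HW}. Vershynin \cite[Theorem 1.4 and the remark after it]{V} proved that
\begin{equation}\label{eq:V}
\Prob\big(|\|AX\|_2-\|A\|_F|>t\big)\le2\exp\Big(-\frac{c\,t^2}{d\,n^{d-1}\op A^2}\Big),\qquad 0\le t\le2n^{d/2}\op A ,
\end{equation}
where $c$ depends only on $L$. The identity matrix shows that the factor $dn^{d-1}$ cannot be lowered for all $A$ at once. However, \eqref{eq:V} does not take the stable rank of $A$ into account, and it does not cover large $t$.

Bamberger, Krahmer and Ward \cite[Theorem 2.1]{BKW} removed the restriction on $t$, at the price of an unspecified constant $C(d)$. They bound the probability in \eqref{eq:V} by $e^2e^{-C(d)\beta}$, where
\begin{equation}\label{eq:BKW}
\beta=\frac{t^2}{n^{d-1}\op A^2}\quad\text{if }t\le n^{d/2}\op A,\qquad
\beta=\Big(\frac t{\op A}\Big)^{2/d}\quad\text{if }t\ge n^{d/2}\op A .
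\end{equation}
Their theorem has a third case which involves $\|A\|_F$, but there $\beta\le1$ throughout the stated range of $t$. The proof goes through moment bounds for $X^TBX$ in terms of partition norms of the partial traces of $B$ \cite[Theorem 2.3]{BKW}. These rest on the Gaussian chaos estimates of Lata{\l}a \cite{L}; see also \cite{AW}. Meller \cite{Me} recently extended Lata{\l}a's two-sided estimates to symmetric variables with regular moment growth. In all of these chaos estimates the constants depend on the order.

Other distributions of the factors are treated in \cite{S,DW}. Hu \cite{Hu} obtained sharp bounds for convex functions of the symmetric tensor $x^{\otimes d}$, which is a different model. Meyer and Avron \cite{MA} expressed the variance of $X^TBX$ for Gaussian factors through partial traces of $B$.

\subsection{Overview of our contribution}

We show that the worst case for $\|AX\|_2$ is, up to constants in the exponent, a Kronecker product of diagonal matrices in which the rank is packed into as few factors as possible. Theorem \ref{thm:tail} bounds the tail for every $A$ by an explicit rate function attached to this example, and Theorem \ref{thm:sharp} gives the matching lower bound. The result contains \eqref{eq:V} and \eqref{eq:BKW}. It can gain a factor of $d$ over the exponent in \eqref{eq:V}, and for fixed $d$ it can gain a power of $n$ over both. Theorem \ref{thm:quad} is the analogous result for indefinite quadratic forms. The dimensions of the factors may differ, and beyond isotropy the only property of the factors that we use is \eqref{eq:HW}.

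The proof avoids Lata{\l}a's theorem. We expand the matrix into components that are traceless in $k$ factors and equal to the identity in the others. Losing $C^k$ on this $k$-th level is harmless, whereas losing $C^d$ or $\binom dk$ is not. High levels are estimated by an operator-valued Parseval inequality together with a moment bound for complex Gaussian vectors. Low levels are estimated by using the positivity of $A^TA$.

Several tools are borrowed. The expansion is the matrix form of the Efron-Stein decomposition, which is standard in quantum information theory \cite{MO}. Lemma \ref{lem:level} is a matrix analogue of the level-$k$ inequalities for Boolean functions \cite[Chapter 9]{OD}. The comparison of second and fourth moments on random product states in its proof goes back to \cite{LW,Mo}. Lemma \ref{lem:fock} uses the classical Fock space calculus \cite{J}. Replacing the factors one at a time is a standard device \cite{KW}, and it also appears in \cite{BKW}.

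\subsection{Notation}

The letters $c,C$ denote positive absolute constants whose values may change. We order the dimensions of the factors as $n_1\le\dots\le n_d$ and write
\[
n_S=\prod_{l\in S}n_l\quad(S\subset[d]),\qquad \nu_k=n_1\cdots n_k,\qquad\nu_0=1,\qquad N=\nu_d .
\]
Thus $n_S\ge\nu_{|S|}$. For vectors $x^{(l)}$ we put $x_S=\bigotimes_{l\in S}x^{(l)}$. The partial trace over the factors in $S$ is $\tr_S$, and $\tau_S=n_S^{-1}\tr_S$ is its normalized version. We write $\langle H,H'\rangle=\tr(H^TH')$. For $B\in\R^{N\times N}$ we set $\|B\|_\tau=N^{-1/2}\|B\|_F$ and
\begin{equation}\label{eq:mu}
\mu_k=\min\big\{\op B,\ \sqrt{\nu_k}\,\|B\|_\tau\big\},\qquad0\le k\le d .
\end{equation}
In particular $\mu_0=\|B\|_\tau$ and $\mu_d=\op B$.

\subsection{Previous relevant results}

Apart from Theorem \ref{thm:HW}, the one substantial result that we quote is the hypercontractive inequality of Bonami and Nelson.

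\begin{thm}[{see \cite[Chapters 9 and 11]{OD}}]\label{thm:hyper}
Let $f$ be a real polynomial in independent Rademacher variables, or in independent standard Gaussian variables. Let $f_k$ be its Walsh, respectively Hermite, component of degree $k$. Then $\|f\|_{L_p}^2\le\sum_k(p-1)^k\|f_k\|_{L_2}^2$ for $p\ge2$.
\end{thm}

\section{Main results}

Throughout, $X=X^{(1)}\otimes\dots\otimes X^{(d)}$, where the $X^{(l)}\in\R^{n_l}$ are independent, satisfy $\E X^{(l)}(X^{(l)})^T=\Id$, and obey \eqref{eq:HW} with a common constant $K\ge1$. This covers the subgaussian vectors of Theorem \ref{thm:HW}. By \cite{A} it also covers centered isotropic vectors with the convex concentration property.

\begin{definition}\label{def:profile}
For a real number $r\in[1,N]$, let $j\ge1$ be the smallest index with $r\nu_j\ge N$. The \emph{profile} of $r$ is
\[
(m_1,\dots,m_d)=(1,\dots,1,\ r\nu_j/N,\ n_{j+1},\dots,n_d).
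\]
We put $v=\sum_l1/m_l$ and, for $s>0$,
\[
\I(s)=\min\Big\{\sum_{l=1}^dm_l\sigma_l^2\ :\ \sigma_l\ge0,\ \prod_{l=1}^d(1+\sigma_l)=1+s\Big\}.
\]
\end{definition}

Equivalently, $m_l=\min\{n_l,\max\{1,r\nu_l/N\}\}$. The $m_l$ are nondecreasing, and
\begin{equation}\label{eq:profile}
m_{k+1}\cdots m_d=\min\{r,N/\nu_k\},\qquad\text{in particular}\quad m_1\cdots m_d=r .
\end{equation}
Our main result is the following tail bound.

\begin{thm}\label{thm:tail}
Let $A\ne0$ be a real matrix with $N$ columns and stable rank $r=\|A\|_F^2/\op A^2$. For every $s>0$,
\[
\Prob\big(|\|AX\|_2-\|A\|_F|>s\|A\|_F\big)\le2\exp\Big(-c\max\Big\{\frac{\I(s)}{K^2},\ \log(1+s)\Big\}\Big).
\]
\end{thm}

There is no choice of the parameters for which the order of this exponent can be improved.

\begin{thm}\label{thm:sharp}
Let $d$, $n_1,\dots,n_d$, $r\in[1,N]$ and $s>0$ be arbitrary. There is a diagonal matrix $A$ with $\op A=1$ and $\|A\|_F^2=r$, and a choice of the factors, each of them standard Gaussian or Rademacher, such that
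\[
\Prob\big(\|AX\|_2-\|A\|_F>s\|A\|_F\big)\ge c\exp\big(-C\max\{\I(s),\log(1+s)\}\big).
\]
If $v\le1+\max\{\I(s),\log(1+s)\}$, all factors can be taken Gaussian.
\end{thm}

The next statement gives closed-form consequences.

\begin{cor}\label{cor:explicit}
For $t>0$, the probability $\Prob(|\|AX\|_2-\|A\|_F|>t)$ is at most $2e^{-c\beta/K^2}$ for each of the following values of $\beta$.
\begin{enumerate}
\item[(i)] If $n_1=\dots=n_d=n$, $r\ge n^{d-1}$ and $t\le\|A\|_F$,
\[
\beta=\frac{t^2}{n^{d-1}\op A^2+\frac dn\|A\|_F^2}.
\]
\item[(ii)] If $n_1=\dots=n_d=n$,
\[
\beta=d\Big[\big(n^{d/2}+t/\op A\big)^{1/d}-\sqrt n\Big]^2 .
\]
\item[(iii)] For arbitrary dimensions, with $a_k=\min\{\|A\|_F,\sqrt{n_{k+1}\cdots n_d}\,\op A\}$,
\[
\beta=\frac1d\min_{1\le k\le d}\Big(\frac t{a_k}\Big)^{2/k}.
\]
\end{enumerate}
\end{cor}

\begin{rem}
Let $\op A=1$ and let all dimensions equal $n$. The exponent in (ii) is at least $ct^2/(dn^{d-1})$ for $t\le2n^{d/2}$, and at least $t^{2/d}/(4d)$ for $t\ge n^{d/2}$. So (ii) contains \eqref{eq:V}, and it contains \eqref{eq:BKW} with $C(d)=c/(K^2d)$. For $t\ge2^dn^{d/2}$ the exponent is at least $d\,t^{2/d}/4$.

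Two examples show the gain. If $r=mn^{d-1}$ with $1\le m\le n$ and $t=\|A\|_F/2$, the exponent in \eqref{eq:V} has order $m/d$, while the one in (i) has order $\min\{m,n/d\}$. For $m=d\approx\sqrt n$ these orders are $1$ and $\sqrt n$. Next, fix $d$ and $2\le k\le d$, and let $r=n^{d-k}$ and $t=n^{(d-1)/2}$. Then the exponents in \eqref{eq:V} and \eqref{eq:BKW} are bounded, while the one in (iii) has order $n^{1-1/k}$.
\end{rem}

Theorem \ref{thm:tail} is derived from the following moment bounds.

\begin{thm}\label{thm:moments}
In the setting of Theorem \ref{thm:tail}, let $Z=\|AX\|_2^2/\|A\|_F^2$ and $p\ge2$. Then
\begin{equation}\label{eq:moment}
\|Z\|_{L_p}\le\prod_{l=1}^d\Big(1+\frac{CK^2p}{m_l}\Big).
\end{equation}
If $K^2pv\le1$, then also $\|Z-1\|_{L_p}\le CK\sqrt{pv}$.
\end{thm}

They also yield the optimal moment bound when the whole spectrum is prescribed.

\begin{cor}\label{cor:spectrum}
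Let $B\in\R^{N\times N}$ be positive semidefinite, and let $T_k$ be the sum of its $N/\nu_k$ largest eigenvalues. Put $\mathcal S(q)=\sum_{k=0}^dq^kT_k\prod_{l>k}(1+q/n_l)$. Then $\|X^TBX\|_{L_p}\le\mathcal S(CK^2p)$ for $p\ge2$. For standard Gaussian factors there is a diagonal matrix $B'$ with the same eigenvalues as $B$ such that $\|X^TB'X\|_{L_p}\ge\frac12\mathcal S(cp)$ for all $p\ge2$.
\end{cor}

Our last result makes no assumption of positivity or symmetry.

\begin{thm}\label{thm:quad}
For $B\in\R^{N\times N}$ and $\mu_k$ as in \eqref{eq:mu}, let
\[
\M(q)=\mu_0\Big(\prod_{l=1}^d(n_l+q)^2-N^2\Big)^{1/2}+\sum_{k=1}^d\mu_k\,q^k\prod_{l>k}(n_l+q).
\]
Then for every $p\ge2$,
\[
\|X^TBX-\tr B\|_{L_p}\le\M(CK^2p).
\]
Conversely, for standard Gaussian factors and every $p\ge2$, there is a diagonal matrix $B'$ with $\op{B'}\le\op B$ and $\|B'\|_F\le\|B\|_F$ such that $\|X^TB'X-\tr B'\|_{L_p}\ge\M(cp)$.
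\end{thm}

For $d=1$, $\M(q)$ has order $\sqrt q\,\|B\|_F+q\op B$, as in \eqref{eq:HW}. In general,
\begin{equation}\label{eq:scaling}
\M(\lambda q)\ge\sqrt\lambda\,\M(q)\qquad(\lambda\ge1),
\end{equation}
so constant prefactors can be moved into the argument of $\M$.

\section{Main proofs}

\subsection{Preliminaries}

Let $g$ be a standard Gaussian variable. For even $k$ we have $(k-1)!!\ge(k/2)!\ge(k/6)^{k/2}$, and hence
\begin{equation}\label{eq:gauss}
\|g\|_{L_k}\ge\sqrt{k/6}.
\end{equation}

\begin{lem}\label{lem:scalar}
Let $p$ be even, $\xi$ centered and $\zeta$ symmetric. If $2\|\xi\|_{L_k}\le\|\zeta\|_{L_k}$ for all even $2\le k\le p$, then $\|a+\xi\|_{L_p}\le\|a+\zeta\|_{L_p}$ for every $a\in\R$.
\end{lem}

\begin{proof}
Let $\xi'$ be an independent copy of $\xi$. By Jensen's inequality,
\[
\E(a+\xi)^p\le\E(a+\xi-\xi')^p=\sum_{k\text{ even}}\binom pka^{p-k}\E(\xi-\xi')^k\le\sum_{k\text{ even}}\binom pka^{p-k}\E\zeta^k=\E(a+\zeta)^p.\qedhere
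\]
\end{proof}

\begin{lem}\label{lem:rate}
Let $h=\log(1+s)$. Then $\I(s)\ge h^2/v$. Moreover, let $\emptyset\ne G\subset[d]$ and $v_G=\sum_{l\in G}1/m_l$, and suppose that $h\le\max\{1,v_G\}$. Then there are $\sigma_l\ge0$ with $\prod_{l\in G}(1+\sigma_l)=1+s$ and $\sum_{l\in G}m_l\sigma_l^2\le4h^2/v_G$.
\end{lem}

\begin{proof}
A minimizer satisfies $h\le\sum_l\sigma_l\le\sqrt{v\,\I(s)}$. For the second claim take $\log(1+\sigma_l)=h/(m_lv_G)$. This number is at most $1$ because $m_lv_G\ge\max\{1,v_G\}$. Hence $\sigma_l\le2h/(m_lv_G)$.
\end{proof}

We now set up the expansion of a matrix $B\in\R^{N\times N}$. Let $\mathcal E_lB$ be the matrix $\tau_{\{l\}}B$ tensored with the identity in position $l$. The maps $\mathcal E_l$ are commuting orthogonal projections for $\langle\cdot,\cdot\rangle$, and they are contractions for the spectral norm. For $S\subset[d]$ define
\[
B_S=\prod_{l\in S}(1-\mathcal E_l)\prod_{l\notin S}\mathcal E_l\,B=\beta_S\otimes\Id .
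\]
Here $\beta_S$ acts on the factors in $S$, and its partial trace over any one of them vanishes. We have
\[
B=\sum_SB_S,\qquad\|B\|_\tau^2=\sum_S\|B_S\|_\tau^2,\qquad\|B_S\|_\tau^2=\frac{\|\beta_S\|_F^2}{n_S},\qquad\beta_\emptyset=\frac{\tr B}N .
\]
The following is an operator-valued form of Parseval's identity.

\begin{lem}\label{lem:parseval}
For every $J\subset[d]$,
\[
\Big\|\sum_{S\supset J}\tau_{S\setminus J}(\beta_S^T\beta_S)\Big\|_{2\to2}\le4^{|J|}\min\big\{\op B^2,\ n_J\|B\|_\tau^2\big\}.
\]
\end{lem}

\begin{proof}
Let $D=\sum_{S\supset J}B_S=\prod_{l\in J}(1-\mathcal E_l)B$. Two different supersets $S,S'$ of $J$ differ in some $l\notin J$. In position $l$, one of $B_S,B_{S'}$ is the identity and the other has vanishing partial trace. Hence $\tau_{J^c}(B_S^TB_{S'})=0$, and the sum in the lemma equals $\tau_{J^c}(D^TD)$. The norm of this positive semidefinite matrix is at most $\op D^2\le4^{|J|}\op B^2$. It is also at most the trace, which is $n_J\|D\|_\tau^2\le n_J\|B\|_\tau^2$.
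\end{proof}

\subsection{Proof of the upper moment bounds}

\subsubsection{Required tools}

The first lemma bounds a sum over all $k$-element subsets of $[d]$ without paying for their number.

\begin{lem}\label{lem:fock}
Let $g^{(l)}\sim N(0,\Id_{n_l})$ be independent. For each $S\subset[d]$ with $|S|=k$, let $U_S$ be a real matrix with $n_S$ columns. Put
\[
F(g)=\sum_{|S|=k}\|U_Sg_S\|_2^2,\qquad G_J=\sum_{S\supset J,\ |S|=k}\tr_{S\setminus J}(U_S^TU_S),\qquad\Gamma_i=\max_{|J|=i}\op{G_J}.
\]
Then $\|F(g)\|_{L_p}\le(2e)^k\max_{0\le i\le k}p^i\Gamma_i$ for every integer $p\ge1$.
\end{lem}

\begin{proof}
Let $z^{(l)}$ be independent standard complex Gaussian vectors with $g^{(l)}=\sqrt2\,\mathrm{Re}\,z^{(l)}$. Since $\E[z_S\mid g]=2^{-k/2}g_S$, Jensen's inequality gives $\|F(g)\|_{L_p}\le2^k\|F(z)\|_{L_p}$.

The monomials $z^\alpha$ are orthogonal, with $\E|z^\alpha|^2=\alpha!$. So on holomorphic polynomials, multiplication by a coordinate $z_a$ is adjoint to $\partial_a=\partial/\partial z_a$. For two such polynomials $f,f'$ this gives
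\[
\E\big[z_af\,\overline{z_bf'}\big]=\delta_{ab}\,\E\big[f\overline{f'}\big]+\E\big[\partial_bf\,\overline{\partial_af'}\big].
\]
Let $u$ be a holomorphic polynomial, and let $\nabla_Ju$ be the vector of its $n_J$ derivatives taken once in each block $z^{(l)}$, $l\in J$. Apply the last identity once for each $l\in S$, and sum over $S$. The result is
\[
\E\big[F(z)|u|^2\big]=\sum_{|J|\le k}\E\big[(\nabla_Ju)^*G_J\nabla_Ju\big]\le\sum_{i=0}^k\Gamma_i\sum_{|J|=i}\E\|\nabla_Ju\|_2^2 .
\]
The quadratic form $u\mapsto\E\|\nabla_Ju\|_2^2$ is diagonal in the monomial basis. On a monomial of degree $D_l$ in the block $z^{(l)}$ it equals $\E|u|^2\prod_{l\in J}D_l$. Moreover, $\sum_{|J|=i}\prod_{l\in J}D_l\le(\sum_lD_l)^i/i!$. For $u$ of total degree at most $kp$ we conclude that
\[
\E\big[F(z)|u|^2\big]\le\Theta\,\E|u|^2,\qquad\Theta=\sum_{i=0}^k\frac{(kp)^i}{i!}\Gamma_i\le e^k\max_ip^i\Gamma_i .
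\]
Now $F(z)^{p-1}$ is a finite sum of terms $|u|^2$ with $u$ holomorphic of degree $k(p-1)$. Therefore $\E F(z)^p\le\Theta\,\E F(z)^{p-1}$, and H\"older's inequality gives $\|F(z)\|_{L_p}\le\Theta$.
\end{proof}

The second lemma is where positivity enters.

\begin{lem}\label{lem:level}
Let $0\preceq B\preceq\Id$ and $\delta=\tr B/N$. If $1\le j\le d$ and $\delta\nu_j\ge1$, then
\[
\Big(\sum_{|S|<j}\frac{\|B_S\|_\tau^2}{n_S}\Big)^{1/2}\le2\cdot51^{j-1}\delta .
\]
\end{lem}

\begin{proof}
Let $\theta^{(l)}$ be independent and uniform on the unit spheres of $\mathbb C^{n_l}$, and let $\theta=\theta_{[d]}$. Put $V=\theta^*B\theta$ and $V_S=\theta_S^*\beta_S\theta_S$. Then $V=\sum_SV_S\ge0$ and $\E V=\delta$.

Let $\mathcal V_l$ be the space of functions $(\theta^{(l)})^*H\theta^{(l)}$ with $H$ Hermitian and traceless. Such a function is centered, and its second moment is $\|H\|_F^2/(n_l(n_l+1))$. Since $V_S\in\bigotimes_{l\in S}\mathcal V_l$, the $V_S$ are orthogonal and
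\begin{equation}\label{eq:VS}
\E V_S^2=\|B_S\|_\tau^2\prod_{l\in S}(n_l+1)^{-1}.
\end{equation}
Write $V=V_-+V_+$, where $V_-$ collects the terms with $|S|<j$. As $\|B\|_\tau^2\le\delta$, we get $\E V_+^2\le\delta/\nu_j\le\delta^2$. Hence
\[
\|V_-\|_{L_1}\le\|V\|_{L_1}+\|V_+\|_{L_2}\le2\delta .
\]

We upgrade this to an $L_2$ bound. Let $\xi=(\theta^{(l)})^*H\theta^{(l)}\in\mathcal V_l$, and write $\theta^{(l)}=z/\|z\|_2$ for a complex Gaussian vector $z$. Theorem \ref{thm:hyper} gives $\|z^*Hz\|_{L_4}\le3\|z^*Hz\|_{L_2}$. Since $\|z\|_2$ is independent of $\theta^{(l)}$, it follows that $\|\xi\|_{L_4}\le3\|\xi\|_{L_2}$. Using $4a\xi^3\le2a^2\xi^2+2\xi^4$, we obtain for real $a$
\[
\E(a+\xi)^4\le a^4+8a^2\E\xi^2+3\E\xi^4\le\big(a^2+36\|\xi\|_{L_2}^2\big)^2 .
\]
This inequality tensorizes. Indeed, let $f=f_0+\sum_\alpha f_\alpha e_\alpha$, where $(e_\alpha)$ is an orthonormal basis of $\mathcal V_d$ and the coefficients do not depend on $\theta^{(d)}$. Then
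\[
\|f\|_{L_4}^2\le\Big\|f_0^2+36\sum_\alpha f_\alpha^2\Big\|_{L_2}\le\|f_0\|_{L_4}^2+36\sum_\alpha\|f_\alpha\|_{L_4}^2 .
\]
By induction on $d$, $\|V_-\|_{L_4}^2\le\sum_{|S|<j}36^{|S|}\E V_S^2\le36^{j-1}\|V_-\|_{L_2}^2$. Together with $\|V_-\|_{L_2}^3\le\|V_-\|_{L_1}\|V_-\|_{L_4}^2$, this yields $\|V_-\|_{L_2}\le2\cdot36^{j-1}\delta$. The lemma follows from \eqref{eq:VS}, $n_l+1\le2n_l$ and $36\sqrt2\le51$.
\end{proof}

For the rest of this subsection, $p\ge2$ is an even integer and
\[
\kappa=56K,\qquad q=22\kappa^2p,\qquad P=\prod_{l=1}^d(1+q/n_l).
\]
Even $p$ suffice for the upper bounds in Theorems \ref{thm:moments} and \ref{thm:quad}, since rounding $p$ up only changes the constants. Both theorems come from the next estimate.

\begin{prop}\label{prop:master}
Assume $n_1\ge4q$. For every $B\in\R^{N\times N}$,
\begin{equation}\label{eq:master}
\frac1N\|X^TBX-\tr B\|_{L_p}\le\frac{|\tr B|}N\sqrt{P-1}+\sqrt P\sum_{k=1}^dw_k ,
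\end{equation}
where the numbers $w_k$ satisfy both
\begin{align}
w_k&\le\Big(\frac{q^k}{\nu_k}\Big)^{1/2}\max_{0\le i\le k}\Big(\frac{q^i}{\nu_i}\Big)^{1/2}\mu_i ,\label{eq:high}\\
w_k&\le q^k\Big(\sum_{|S|=k}\frac{\|B_S\|_\tau^2}{n_S}\Big)^{1/2}.\label{eq:low}
\end{align}
\end{prop}

\begin{proof}
\textbf{Step 1: Replacing the factors.}
Let $N_l=\lfloor n_l/\kappa^2\rfloor$, so that $N_l\ge p$ and $N_l\ge n_l/(2\kappa^2)$. Let $\eta_l$ be a sum of $N_l$ Rademacher variables divided by $2N_l$, so that $|\eta_l|\le\frac12$. Let $g^{(l)},\bar g^{(l)}\sim N(0,\Id_{n_l})$. All these variables are independent of each other and of $X$. Define
\[
Y_l=(1+\eta_l)\Id+\kappa\Big(\bar g^{(l)}(g^{(l)})^T-\frac{\langle\bar g^{(l)},g^{(l)}\rangle}{n_l}\Id\Big).
\]
We claim that
\begin{equation}\label{eq:replace}
\|X^TBX-\tr B\|_{L_p}\le\|\langle B,Y_1\otimes\dots\otimes Y_d\rangle-\tr B\|_{L_p}.
\end{equation}
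We replace the matrices $X^{(l)}(X^{(l)})^T$ by the $Y_l$ one at a time, conditioning on the other factors. At each step we must show $\|a+\xi\|_{L_p}\le\|a+\zeta\|_{L_p}$ for a fixed number $a$ and a fixed matrix $H$, where
\[
\xi=(X^{(l)})^THX^{(l)}-\tr H,\qquad\zeta=\eta_l\tr H+\kappa(\bar g^{(l)})^TH_0g^{(l)},\qquad H_0=H-\frac{\tr H}{n_l}\Id .
\]
Let $k\le p$ be even and put $\omega=\sqrt k\|H_0\|_F+k\op{H_0}$. By \eqref{eq:HW} and $k\le n_l$,
\[
\|\xi\|_{L_k}\le K\big(2\sqrt{k/n_l}\,|\tr H|+\omega\big).
\]
Counting only the terms in which each sign that occurs is used exactly twice, we find $\E(2N_l\eta_l)^k\ge(k-1)!!\,(N_l/2)^{k/2}$. Thus $\|\eta_l\|_{L_k}\ge\frac\kappa7\sqrt{k/n_l}$. Conditioning on $g^{(l)}$ and using \eqref{eq:gauss} twice,
\[
\|(\bar g^{(l)})^TH_0g^{(l)}\|_{L_k}\ge\sqrt{k/6}\,\max\big\{\|H_0\|_F,\sqrt{k/6}\,\op{H_0}\big\}\ge\omega/12 .
\]
The two summands of $\zeta$ are independent and symmetric. Hence $\|\zeta\|_{L_k}$ is at least the average of their norms, which is at least $2\|\xi\|_{L_k}$ because $\kappa=56K$. Lemma \ref{lem:scalar} now gives \eqref{eq:replace}.

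\textbf{Step 2: Separating the scalar parts.}
Put
\[
R=\prod_l(1+\eta_l),\qquad W_S=\frac{\kappa^{|S|}}{n_S}\,\bar g_S^T\beta_Sg_S,\qquad W_k=\sum_{|S|=k}W_S,\qquad w_k=2^k\|W_k\|_{L_p}.
\]
Expanding the tensor product gives
\[
\frac1N\big(\langle B,Y_1\otimes\dots\otimes Y_d\rangle-\tr B\big)=(R-1)\frac{\tr B}N+R\sum_{k=1}^d\sum_{|S|=k}W_S\prod_{l\in S}\frac1{1+\eta_l}.
\]
The function $(x_1,\dots,x_d)\mapsto\|\sum_{|S|=k}W_S\prod_{l\in S}x_l\|_{L_p}$ is convex in each variable. By the symmetry of the $g^{(l)}$, it equals $w_k$ at every vertex of $[-2,2]^d$. So it is at most $w_k$ on this cube, and we may use this bound conditionally on the $\eta_l$. Finally, $p\,\E\eta_l^2\le q/n_l$, so Theorem \ref{thm:hyper} gives $\|R\|_{L_p}^2\le P$ and $\|R-1\|_{L_p}^2\le P-1$. This proves \eqref{eq:master}.

\textbf{Step 3: Estimating one level.}
The polynomial $W_k$ has degree $2k$, and $\E W_k^2=\kappa^{2k}\sum_{|S|=k}\|B_S\|_\tau^2/n_S$. So \eqref{eq:low} follows from Theorem \ref{thm:hyper}.

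For \eqref{eq:high}, apply Theorem \ref{thm:hyper} in the variables $\bar g$ only. This gives
\[
\|W_k\|_{L_p}\le\kappa^kp^{k/2}\|F(g)\|_{L_p}^{1/2},
\]
where $F$ is as in Lemma \ref{lem:fock} with $U_S=\beta_S/n_S$. For $|J|=i$,
\[
G_J=\frac1{n_J}\sum_{S\supset J,\ |S|=k}\frac1{n_S}\tau_{S\setminus J}(\beta_S^T\beta_S)\preceq\frac1{n_J\nu_k}\sum_{S\supset J}\tau_{S\setminus J}(\beta_S^T\beta_S).
\]
Lemma \ref{lem:parseval} and $n_J\ge\nu_i$ show that $\Gamma_i\le4^i\mu_i^2/(\nu_i\nu_k)$. By Lemma \ref{lem:fock},
\[
w_k^2\le\frac{(8e\kappa^2p)^k}{\nu_k}\max_{i\le k}\frac{(4p)^i}{\nu_i}\mu_i^2 ,
\]
which implies \eqref{eq:high}.
\end{proof}

Factors of dimension less than $4q$ are removed by conditioning. Suppose that these are the first $b\ge1$ factors. For them, \eqref{eq:HW} with $H=\Id$ shows that $\|X^{(l)}\|_2^2$ has $L_p$ norm at most $n_l+K(\sqrt{pn_l}+p)\le7q$. Write $X=y\otimes X'$ with $y=X_{[b]}$, and put
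\[
B^y=\|y\|_2^{-2}(y\otimes\Id)^TB(y\otimes\Id)\qquad(y\ne0).
\]
Then
\begin{equation}\label{eq:small}
\|X^TBX\|_{L_p}\le(7q)^b\sup_{y\ne0}\|X'^TB^yX'\|_{L_p}.
\end{equation}
The matrix $B^y$ is a compression of $B$ to a subspace, so its spectral and Frobenius norms are at most those of $B$. If $B\succeq0$, then also $B^y\succeq0$ and $\tr B^y\le\tr B$. If $b=d$, then $B^y$ is a number of modulus at most $\op B$.

\subsubsection{Proof of Theorem \ref{thm:moments}}

Normalize $\op A=1$ and let $B=A^TA$. Then $0\preceq B\preceq\Id$ and $\tr B=r$. Put $\delta=r/N$ and take $j$ from Definition \ref{def:profile}, so that $m_j=\delta\nu_j\ge1$.

\textbf{Step 1: Large dimensions.}
Assume $n_1\ge4q$ and let $\varepsilon=q/m_j$. Since $\|B\|_\tau^2\le\delta$, we have $q^i\mu_i^2/\nu_i\le q^i\min\{1/\nu_i,\delta\}$. This is at most $q^{j-1}\delta$ for $i<j$. For $i\ge j$ it is at most $q^j/\nu_j=q^{j-1}\delta\varepsilon$. The numbers $(q^k/\nu_k)^{1/2}$ decrease by a factor of at least $2$ at each step. So \eqref{eq:high} gives
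\begin{equation}\label{eq:highsum}
\sum_{k\ge j}w_k\le2\delta q^{j-1}\sqrt{\varepsilon(1+\varepsilon)}.
\end{equation}
By \eqref{eq:low} and Lemma \ref{lem:level},
\[
\sum_{1\le k<j}w_k\le4(51q)^{j-1}\delta .
\]
Insert both estimates into \eqref{eq:master} and divide by $\delta$. This gives $\|Z\|_{L_p}\le8\sqrt P\,(51q)^{j-1}(1+\varepsilon)$. As $P\le(5/4)^j\prod_{l>j}(1+q/m_l)$, we arrive at
\begin{equation}\label{eq:ten}
\|X^TBX\|_{L_p}\le10\prod_{l=1}^d(m_l+64q).
\end{equation}

\textbf{Step 2: Arbitrary dimensions.}
Suppose that exactly $b\ge1$ dimensions are less than $4q$. If $b=d$, then \eqref{eq:ten} is immediate from \eqref{eq:small}. Otherwise $0\preceq B^y\preceq\Id$ and $\tr B^y\le r':=\min\{r,N/\nu_b\}$. Increasing its eigenvalues, we can bound $B^y$ from above by a matrix between $0$ and $\Id$ whose trace is $r'$. The profile of $r'$ for the dimensions $n_{b+1},\dots,n_d$ is $(m_{b+1},\dots,m_d)$. Step 1 used only the order bounds and the trace of the matrix, so it applies here. Together with \eqref{eq:small} it shows that \eqref{eq:ten} holds in general.

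\textbf{Step 3: The case $qv\ge1/4$.}
Let $x_l=64q/m_l$. Then $\sum_lx_l\ge1$, and therefore
\[
\prod_l\frac{1+19x_l}{1+x_l}\ge1+18\sum_l\frac{x_l}{1+x_l}\ge10 .
\]
So the factor $10$ in \eqref{eq:ten} can be absorbed, and \eqref{eq:moment} follows. If moreover $K^2pv$ is bounded by an absolute constant, then \eqref{eq:moment} gives $\|Z-1\|_{L_p}\le C\le C'K\sqrt{pv}$.

\textbf{Step 4: The case $qv<1/4$.}
Now $n_1\ge m_1\ge4q>1$. Hence $j=1$, $\varepsilon\le qv$ and $P\le e^{qv}\le1+2qv$. From \eqref{eq:master} and \eqref{eq:highsum},
\[
\|Z-1\|_{L_p}\le\sqrt{P-1}+2\sqrt{P\varepsilon(1+\varepsilon)}\le5\sqrt{qv},
\]
which is the second claim of the theorem. The same argument applies to each even $k\le p$ and gives $\|Z-1\|_{L_k}\le5\sqrt{kqv/p}$. By \eqref{eq:gauss}, Lemma \ref{lem:scalar} applies with $\xi=Z-1$ and $\zeta=\sqrt{600qv/p}\,g$. With Theorem \ref{thm:hyper} we obtain
\[
\|Z\|_{L_p}\le\|1+\zeta\|_{L_p}\le\sqrt{1+600qv}\le\prod_l(1+300q/m_l).
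\]
This completes the proof. \qed

\subsubsection{Proof of Theorem \ref{thm:quad} and Corollary \ref{cor:spectrum}, upper bounds}

Assume first that $n_1\ge4q$. In \eqref{eq:high}, replace the maximum by a sum and then sum over $k$:
\[
\sum_{k=1}^dw_k\le2\mu_0\sqrt{q/n_1}+2\sum_{i=1}^d\mu_i\frac{q^i}{\nu_i}.
\]
We have $|\tr B|/N\le\mu_0$. Both $P-1$ and $Pq/n_1$ are at most $P^2-1$. Also $N\sqrt P\,q^i/\nu_i\le(2q)^i\prod_{l>i}(n_l+q)$. So \eqref{eq:master} gives $\|X^TBX-\tr B\|_{L_p}\le3\M(2q)$.

Next suppose that exactly $b\ge1$ dimensions are less than $4q$. The parameters \eqref{eq:mu} of $B^y$ are bounded by $\mu_b,\dots,\mu_d$, and $|\tr B^y|\le\mu_bN/\nu_b$. By the first case, or trivially if $b=d$,
\[
\|X'^TB^yX'\|_{L_p}\le4\sum_{k=b}^d\mu_k(2q)^{k-b}\prod_{l>k}(n_l+2q).
\]
Now \eqref{eq:small} yields $\|X^TBX\|_{L_p}\le4\M(7q)$, and centering costs a factor of at most $2$. In both cases \eqref{eq:scaling} completes the upper bound of Theorem \ref{thm:quad}.

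For Corollary \ref{cor:spectrum}, let $B$ first be an orthogonal projection of rank $r$, and put $q'=CK^2p\ge1$. By \eqref{eq:moment},
\[
\|X^TBX\|_{L_p}\le(2q')^{j-1}(m_j+q')\prod_{l>j}(n_l+q').
\]
Here $T_{j-1}=r=m_jN/\nu_j$ and $T_j=N/\nu_j$. So the right-hand side is at most the sum of the terms $k=j-1$ and $k=j$ of $\mathcal S(2q')$. A general $B\succeq0$ is a nonnegative combination of nested projections, and each $T_k$ is additive along this decomposition. The triangle inequality finishes the proof. \qed

\subsection{Proof of the lower bounds}

\subsubsection{Required tools}

Let $\chi_n^2$ denote a chi-squared variable with $n$ degrees of freedom. We will use
\begin{equation}\label{eq:chi}
\|\chi_n^2\|_{L_p}\ge n+p/12\qquad(p\ge2).
\end{equation}
For integer $p$ we have $\E(\chi_n^2)^p=\prod_{i=0}^{p-1}(n+2i)$. Pairing $i$ with $p-1-i$ shows that the norm is at least $\sqrt{n(n+p)}$, and by \eqref{eq:gauss} it is at least $p/3$. The first bound is at least $n+p/6$ if $p\le6n$, and the second is if $p\ge6n$. Rounding $p$ down gives \eqref{eq:chi} for real $p$.

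\begin{lem}\label{lem:tilt}
Let $\emptyset\ne G\subset[d]$ and $k_l=\lfloor m_l\rfloor$, and let $Q_l\sim\chi^2_{k_l}$ be independent. For any $\sigma_l\ge0$,
\[
\Prob\Big(\prod_{l\in G}\frac{Q_l}{m_l}>\prod_{l\in G}(1+\sigma_l)^2\Big)\ge c\exp\Big(-Cv_G-C\sum_{l\in G}m_l\sigma_l^2\Big).
\]
\end{lem}

\begin{proof}
The digamma function satisfies $\psi(x)\ge\log x-1/x$ and $\psi'(x)\le1/x+1/x^2$. Since $\E\log Q_l=\log2+\psi(k_l/2)$ and $\operatorname{Var}\log Q_l=\psi'(k_l/2)$, we get
\[
\E\log(Q_l/m_l)\ge-3/k_l\ge-6/m_l,\qquad\operatorname{Var}\log Q_l\le6/k_l\le12/m_l .
\]
By Chebyshev's inequality, $\sum_{l\in G}\log(Q_l/m_l)>-6v_G-5\sqrt{v_G}$ with probability at least $\frac12$.

Put $u=3+3/\sqrt{v_G}$ and $1+\sigma_l'=(1+\sigma_l)e^{u/m_l}$. Let $\mathbb Q$ be the law under which the Gaussian variables defining $Q_l$ have standard deviation $1+\sigma_l'$. Then the event $\Omega$ in the lemma has $\mathbb Q(\Omega)\ge\frac12$. Since $u/m_l\le6$, we have $\sigma_l'\le e^6(\sigma_l+u/m_l)$. So the relative entropy of $\mathbb Q$ with respect to $\Prob$ is
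\[
D=\sum_{l\in G}\frac{k_l}2\big((1+\sigma_l')^2-1-2\log(1+\sigma_l')\big)\le\sum_{l\in G}m_l\sigma_l'^2\le C\Big(1+v_G+\sum_{l\in G}m_l\sigma_l^2\Big).
\]
The data processing inequality gives $D\ge\mathbb Q(\Omega)\log(1/\Prob(\Omega))-\log2$. Hence $\Prob(\Omega)\ge\frac14e^{-2D}$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:sharp}}

Let $D_l$ be the diagonal $n_l\times n_l$ matrix whose first $\lfloor m_l\rfloor$ entries are $1$, whose next entry (if there is one) is $\sqrt{m_l-\lfloor m_l\rfloor}$, and whose remaining entries vanish. Take $A=D_1\otimes\dots\otimes D_d$. Then $\op A=1$, $\|A\|_F^2=r$, and
\[
\frac{\|AX\|_2^2}{\|A\|_F^2}=\prod_l\frac{\|D_lX^{(l)}\|_2^2}{m_l}.
\]
A Rademacher factor contributes exactly $1$ to this product. A Gaussian factor contributes at least $Q_l/m_l$, with $Q_l$ as in Lemma \ref{lem:tilt}.

Let $h=\log(1+s)$. If $v\le1+\max\{\I(s),h\}$, take all factors Gaussian and apply Lemma \ref{lem:tilt} with $G=[d]$ and a minimizer for $\I(s)$. Otherwise $v>1+h$. As $1/m_l\le1$, there is a set $G$ with $1+h\le v_G\le2+h$. Take Gaussian factors on $G$ and Rademacher factors elsewhere. Lemma \ref{lem:rate} provides $\sigma_l$ with $\sum_{l\in G}m_l\sigma_l^2\le4h$. Lemma \ref{lem:tilt} then bounds the probability from below by $ce^{-Ch}$. \qed

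\subsubsection{Proof of Theorem \ref{thm:quad} and Corollary \ref{cor:spectrum}, lower bounds}

For $0\le k\le d$ let $B^{(k)}=\mu_k(e_1e_1^T)^{\otimes k}\otimes\Id$. Its spectral and Frobenius norms do not exceed those of $B$. Put $\xi_k=X^TB^{(k)}X$. We show that $\|\xi_k-\E\xi_k\|_{L_p}$ is at least $c$ times the $k$-th term of $\M(p/12)$.

For $k\ge1$, \eqref{eq:chi} gives $\|\xi_k\|_{L_p}\ge\mu_k(p/12)^k\prod_{l>k}(n_l+p/12)$. Also $\|\xi_k\|_{L_p}\ge\|\xi_k\|_{L_2}\ge\sqrt3\,\E\xi_k$, so centering loses only a constant factor.

For $k=0$ we have $\xi_0=\mu_0NZ_0$ with $Z_0=\|X\|_2^2/N$. Use the profile of $r=N$, for which $v=\sum_l1/n_l$. If $pv\ge1$, then $\|Z_0\|_{L_p}\ge\prod_l(1+p/(12n_l))\ge13/12$, and so $\|Z_0-1\|_{L_p}\ge\|Z_0\|_{L_p}/13$. If $pv<1$, Lemmas \ref{lem:rate} and \ref{lem:tilt} with $s=\sqrt{pv}$ give $\Prob(Z_0-1>s)\ge ce^{-Cp}$. Hence
\[
\|Z_0-1\|_{L_p}\ge c\sqrt{pv}\ge c'\Big(\prod_l(1+p/n_l)^2-1\Big)^{1/2}.
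\]
This proves the claim for every $k$. Since $\M(p/24)$ is at most twice the largest term of $\M(p/12)$, the lower bound of Theorem \ref{thm:quad} follows from \eqref{eq:scaling}.

For Corollary \ref{cor:spectrum}, place the eigenvalues on the diagonal of $B'$ in decreasing order, with the indices ordered lexicographically. For each $k$ we then have $B'\succeq(e_1e_1^T)^{\otimes k}\otimes B''$, where $B''\succeq0$ has trace $T_k$. Average over the directions of $X^{(k+1)},\dots,X^{(d)}$. Jensen's inequality and \eqref{eq:chi} give
\[
\|X^TB'X\|_{L_p}\ge T_k(p/12)^k\prod_{l>k}\big(1+p/(12n_l)\big).
\]
The maximum of the right-hand side over $k$ is at least $\frac12\mathcal S(p/24)$. \qed

\subsection{Concentration of $\|AX\|_2$}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Let $h=\log(1+s)$, and let $\Lambda=CK^2$ be the constant in \eqref{eq:moment}.

\textbf{Step 1: The upper tail.}
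Since $\E Z=1$, Markov's inequality gives $\Prob(Z>(1+s)^2)\le e^{-2h}$. For $\lambda>0$ define $\sigma_l>0$ by $m_l\sigma_l(1+\sigma_l)=\lambda$, and choose $\lambda$ so that $\prod_l(1+\sigma_l)=1+s$. Then
\begin{equation}\label{eq:lambda}
\I(s)\le\sum_lm_l\sigma_l^2=\lambda\sum_l\frac{\sigma_l}{1+\sigma_l}\le\lambda h .
\end{equation}
Put $p=\lambda/(2\Lambda)$. If $p\ge2$, then \eqref{eq:moment} and \eqref{eq:lambda} yield
\[
\Prob\big(Z>(1+s)^2\big)\le\prod_l\Big(\frac{1+\frac12\sigma_l(1+\sigma_l)}{(1+\sigma_l)^2}\Big)^p\le\prod_l\Big(1-\frac{\sigma_l}{2(1+\sigma_l)}\Big)^p\le e^{-\I(s)/(4\Lambda)}.
\]
If $p<2$, then $\I(s)/(4\Lambda)\le h$ by \eqref{eq:lambda}, and the same bound follows from the first estimate.

\textbf{Step 2: The lower tail.}
Only $s<1$ matters, and $\sqrt Z<1-s$ implies $|Z-1|>s$. Let $C_1\ge1$ be the constant in the second claim of Theorem \ref{thm:moments}, and put $p=s^2/(e^2C_1^2K^2v)$. Then $K^2pv\le1$. By Markov's inequality, $\Prob(|Z-1|>s)\le e^{2-p}$; this is trivial if $p<2$. Here $h\le\log2$, and Lemma \ref{lem:rate} gives $\I(s)\le4s^2/v$.

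Together, the two steps bound the probability in the theorem by $C\exp(-c\max\{\I(s)/K^2,h\})$. A probability is at most $1$, so the prefactor can be replaced by $2$ after decreasing $c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
Normalize $\op A=1$, and let $s=t/\sqrt r$ and $\I=\I(s)$. It suffices to show that $\I\ge c\beta$ in each case.

In case (i) we have $rv=n^{d-1}+(d-1)r/n$. By Lemma \ref{lem:rate}, $\I\ge s^2/(4v)=t^2/(4rv)$.

For the other cases take a minimizer and put $t_l=\sqrt{m_l}\,\sigma_l$. Then $\sum_lt_l\le\sqrt{d\I}$ and
\[
t=\prod_l(\sqrt{m_l}+t_l)-\prod_l\sqrt{m_l}=\sum_{S\ne\emptyset}\ \prod_{l\in S}t_l\prod_{l\notin S}\sqrt{m_l}.
\]
In case (ii), replace each $m_l$ by $n$ and use the inequality between the arithmetic and geometric means. This gives $t\le(\sqrt n+\sqrt{\I/d})^d-n^{d/2}$, that is, $\I\ge\beta$.

In case (iii), \eqref{eq:profile} gives $\prod_{l\notin S}\sqrt{m_l}\le a_{|S|}$. Hence $t\le\sum_{k=1}^da_k(d\I)^{k/2}/k!$. If $\I<\beta/4$, the right-hand side would be at most $t(e^{1/2}-1)<t$, a contradiction.
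\end{proof}

\section{Discussion}

For subgaussian factors, Theorems \ref{thm:tail} and \ref{thm:sharp} identify the best concentration inequality for $\|AX\|_2$ in terms of $\|A\|_F$ and $\op A$, up to constants in the exponent, for all orders, dimensions and deviations. In particular, a small constant relative error is guaranteed with probability close to $1$ when $v$ is small. For equal dimensions this means $d\ll n$ and $r\gg n^{d-1}$. These are two separate conditions, whereas \eqref{eq:V} requires $r\gg dn^{d-1}$.

The optimality proved here is in the worst case over matrices with given norms, or with given spectrum in Corollary \ref{cor:spectrum}. For fixed $d$ and a particular matrix, the partition norm estimates of \cite{BKW} can be more precise. We have not obtained a two-sided estimate for each individual matrix with constants independent of $d$, and we have not optimized the dependence on $K$.

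\end{document}
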